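\documentclass{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\BN{\mathbb N}
\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BR{\mathbb R}
\def\bk{\mathbf k}
\def\cB{\mathcal B}
\def\cE{\mathcal E}
\def\cG{\mathcal G}
\def\cS{\mathcal S}
\def\cU{\mathcal U}
\def\cW{\mathcal W}
\def\fg{\mathfrak g}
\def\fm{\mathfrak m}
\def\sm{\mathsf s}
\def\hH{\widehat H}
\def\lt{\mathrm{lt}}
\def\fin{\mathrm{fin}}
\def\Lin{\mathrm{Lin}}
\def\Aff{\mathrm{Aff}}
\def\GL{\mathrm{GL}}
\def\ga{\gamma}
\def\s{\sigma}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[The degree of a $q$-holonomic function of several variables]
{The degree of a $q$-holonomic function of several variables is piecewise
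quadratic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis described the degree and the leading term of a $q$-holonomic
sequence, and predicted an extension to several variables. We prove such an
extension for every $q$-holonomic function on $\BZ^r$. The lattice splits into
finitely many pieces, on each of which the function vanishes, or its degree is
a quadratic polynomial and its leading term is a generalized power sum. The
pieces need not be polyhedral, and we find the smallest Boolean algebra of sets
from which they can be chosen. For $q$-hypergeometric multisums the leading
term is a quasi-polynomial on each piece. As an application, the stability
conjecture of Garoufalidis and Vuong holds along arithmetic progressions for
all knots and all simple Lie algebras. Without passing to progressions it is
false.
\end{abstract}

\maketitle
\tableofcontents

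\section{Introduction}

\subsection{History}

A $q$-holonomic function is a solution of a maximally overdetermined system of
linear $q$-difference equations \cite{Sab,GL3}. Such functions come from
$q$-hypergeometric summation \cite{WZ} and from quantum invariants of links
\cite{GL1,Be}. In one variable, Garoufalidis \cite{Ga} proved that for large
$n$ the degree is a quadratic quasi-polynomial and the leading term obeys a
recursion with constant coefficients. His paper ends with the prediction that a
suitable version holds in several variables. This is the case needed for links
(compare \cite{vdV}) and for Lie algebras of higher rank. We know of no earlier
general result in several variables.

For colored Jones polynomials one expects more than a recursion for the leading
term. Garoufalidis and L\^e \cite{GL2} proved that the coefficients stabilize
for alternating links. Garoufalidis and Vuong \cite{GV} conjectured a
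quasi-polynomial form of stability for all knots, and proved it for torus knots
and Lie algebras of rank two. We address both problems.

\subsection{The degree and the leading term in several variables}

Let $\bk$ be an algebraically closed field of characteristic zero, let
$K_D=\bk((q^{1/D}))$, and let $K=\bigcup_D K_D$. As in \cite{Ga}, the
{\em degree} $\delta(a)$ of $a\in K$ is its least exponent, and the
{\em leading term} $\lt(a)$ is the corresponding coefficient. For rational
functions, the substitution $q\mapsto q^{-1}$ turns our results into statements
about the greatest exponent.

Let $e_1,\dots,e_r$ be the standard basis of $\BZ^r$, and put
$(L_if)(n)=f(n+e_i)$ and $(M_if)(n)=q^{n_i}f(n)$. A function
$f:\BZ^r\to\bk((q))$ is {\em $q$-holonomic} if the functions $M^\alpha L^\beta f$
with $\alpha,\beta\in\BN^r$ and $|\alpha|+|\beta|\le N$ span a space of
dimension $O(N^r)$ over $\bk(q)$. This class is closed under sums, products,
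integral affine substitutions, and finitely supported summation over a variable
\cite[Sec.~5]{GL3}.

A {\em quadratic polynomial} will always have rational coefficients and degree
at most two. A {\em generalized power sum} is a finite sum
$$
u(n)=\sum_i A_i(n)\,\alpha_i^n,\qquad A_i\in\bk[n_1,\dots,n_r],\quad
\alpha_i\in(\bk^*)^r .
$$
It is a {\em quasi-polynomial} if the coordinates of the $\alpha_i$ are roots
of unity. Let $\cB$ be the Boolean algebra of subsets of $\BZ^r$ generated by
the sets $\{P\ge0\}$ and $\{u=0\}$, where $P$ is a quadratic polynomial and $u$
is a generalized power sum. It contains all residue classes.

\begin{theorem}\label{thm.main}
Let $f:\BZ^r\to\bk((q))$ be $q$-holonomic. There is a finite partition of
$\BZ^r$ into members of $\cB$, on each of which either $f$ is identically zero,
or $f$ has no zero and
\begin{itemize}
\item[(a)] $\delta(f(n))$ is a quadratic polynomial in $n$,
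\item[(b)] $\lt(f(n))$ is a generalized power sum in $n$.
\end{itemize}
\end{theorem}

No smaller Boolean algebra will do; see Section \ref{sub.ex}. Away from a thin
set, only congruences and quadratic inequalities matter.

\begin{corollary}\label{cor.main}
There are a modulus $D$, quadratic polynomials $P_1,\dots,P_m$, and a set
$Z\subset\BZ^r$ with $O(N^{r-1})$ points in $[-N,N]^r$, such that for
$n\notin Z$ the piece containing $n$ depends only on $n\bmod D$ and on the signs
of the $P_i(n)$.
\end{corollary}

For $r=1$ the set $Z$ is finite, and we recover \cite[Thm.~1.1]{Ga}.

\subsection{Multisums and the colored Jones polynomial}

Write $(q;q)_m=\prod_{j=1}^m(1-q^j)$ for $m\geq 0$, and declare both $(q;q)_m$
and $(q;q)_m^{-1}$ to be zero for $m<0$. A {\em multisum} is a finite
$\bk(q)$-linear combination of functions
\begin{equation}\label{eq.ms}
f(n)=\sum_{k\in\BZ^{r'}}(-1)^{A_0(n,k)}q^{P(n,k)}
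\prod_{i=1}^N (q^{d_i};q^{d_i})_{A_i(n,k)}^{\pm1}.
\end{equation}
Here the $d_i$ are positive integers, the $A_i$ are affine and $P$ is quadratic,
all with integer coefficients. We require that for every real $n$ the
inequalities $A_i\ge -c$ $(1\le i\le N)$ bound $k$, whatever the constant $c$.
Multisums are $q$-holonomic by the closure properties above.

\begin{theorem}\label{thm.ms}
If $f$ is a multisum, then in Theorem \ref{thm.main} the leading terms can be
taken to be quasi-polynomials, and the pieces to be Boolean combinations of
congruences, polynomial equations and quadratic inequalities.
\end{theorem}

This goes beyond \cite{Ga} already for $r=1$, where it says that the leading
term of a multisum is eventually a quasi-polynomial.

Let $J_\varpi\in\BZ[q^{\pm1}]$ be the colored Jones polynomial of a knot, for a
simple Lie algebra $\fg$ and a dominant weight $\varpi$, normalized as in
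\cite{GV}. Following \cite{GV}, a sequence $f_n\in\BZ((q))$ is {\em $c$-stable}
if there are Laurent series $\Phi_j(n,q)$ in $q$, whose coefficients are
integer-valued quasi-polynomials in $n$, such that for all $l\ge 0$
\begin{equation}\label{eq.cs}
\lim_{n\to\infty}q^{-l(n+1)}\Big(q^{-\delta(f_n)}f_n-
\sum_{j=0}^l\Phi_j(n,q)q^{j(n+1)}\Big)=0
\end{equation}
in the $q$-adic topology. The conjecture of \cite{GV} asserts that
$(J_{n\varpi})_n$ is always $c$-stable.

\begin{theorem}\label{thm.jones}
{\rm(a)} For every knot and every $\fg$, the function $\varpi\mapsto J_\varpi$
satisfies the conclusion of Theorem \ref{thm.ms}.

{\rm(b)} For every knot, $\fg$ and $\varpi$ there is $D\geq1$ such that the $D$
sequences $(J_{(Dm+n_0)\varpi})_m$, $0\le n_0<D$, are $c$-stable.

{\rm(c)} For the torus knot $T(3,4)$, $\fg=\mathfrak{sl}_5$ and
$\varpi=(2,1,0,0,0)$, the sequence $(J_{n\varpi})_n$ is not $c$-stable.
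\end{theorem}

\subsection{WKB sums}\label{sub.wkb}

As in \cite{Ga}, the degree is read off from a WKB expansion. In several
variables we need one expansion for each way of going to infinity.

Let $\Lin\subset\Aff$ be the spaces of rational linear and affine functions of
$n$. Write $\ell^\flat$ for the linear part of $\ell\in\Aff$. Fix any total
order $\prec$ that makes $\Lin$ an ordered $\BQ$-vector space. Extend it to
$\Aff$ by giving $\ell$ the sign of $\ell^\flat$, or its usual sign if $\ell$ is
constant. A {\em sector} is a set $\{\ell_1>0,\dots,\ell_m>0\}\subset\BR^r$ with
all $\ell_i\succ0$. By Gordan's alternative, finitely many linear forms
$\succ0$ are simultaneously positive somewhere, so every sector contains lattice
points.

Let $\cG$ be the ring of {\em germs}. These are functions from the lattice
points of a sector to some $K_D$, identified when they agree on a sector. The
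group $\BZ^r$ acts by $(\s_eg)(n)=g(n+e)$. We write $g=O(q^P)$ if
$\delta(g(n))-P(n)$ is bounded below on some sector.

For a field $C$ and an ordered $\BQ$-vector space $\Gamma$, let $C[[\Gamma]]$ be
the field of {\em grid-based} series \cite{vdH}. These have coefficients in $C$
and exponents in a set $\ga_0+\BN\ga_1+\dots+\BN\ga_m$ with
$\ga_1,\dots,\ga_m\succ0$. We use the following consequences of the lemmas of
Dickson and Gordan.
\begin{itemize}
\item Supports are well-ordered, and the map $\BN^m\to\Gamma$ given by
$\ga_1,\dots,\ga_m$ has finite fibers.
\item The series supported in a subspace $\Gamma'$ form the field $C[[\Gamma']]$.
\item A series with exponents $\succeq0$ is supported in a {\em positive
monoid}, that is, a monoid $\BN\ga_1+\dots+\BN\ga_m$ with all $\ga_i\succ0$.
\end{itemize}
By the last fact, the valuation ring is a directed union of complete local
rings, and so is Henselian. Hence $\bk[[\Gamma]]$ is algebraically closed.

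Put
$$
H=\bk[[\Aff]]\ \subset\ \hH=K[[\Lin]].
$$
The monomials of $H$ are written $q^\ell$. Those of $\hH$ are written
$x^\ga=q^{\ga(n)}$, and $v(a)\in\Lin$ denotes the least exponent of a nonzero
$a\in\hH$. Shifts act by $\s_eq^\ell=q^{\ell+\ell^\flat(e)}$. A series in $H$
converges $q$-adically on a sector, which embeds $H$ in $\cG$. Series in $\hH$
may diverge. Let $\hH^\fin$ and $\cG^\fin$ consist of the elements whose shifts
span a finite-dimensional $H$-vector space.

\begin{definition}
Let $\cE$ be the group of functions $E(n)=q^{Q(n)}\lambda^n$, where $Q$ is a
rational quadratic form and $\lambda\in(K^*)^r$ has $\delta(\lambda_i)=0$ for
all $i$. Put $\chi_E(e)=\s_e(E)/E\in H$. A {\em formal WKB sum} is an element of
$$
\cW=\bigoplus_{E\in\cE}E\cdot\hH^\fin[n_1,\dots,n_r].
$$
\end{definition}

A {\em module} over $H$ is a finite-dimensional $H$-vector space with a
semilinear action of $\BZ^r$. The next two theorems play the roles of the
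factorization theorem and of the WKB basis in \cite{Ga}.

\begin{theorem}\label{thm.line}
Every nonzero module over $H$ contains a vector $m\ne0$ such that, for some
$E\in\cE$, we have $\s_em=\chi_E(e)m$ for all $e\in\BZ^r$.
\end{theorem}

\begin{theorem}\label{thm.wkb}
{\rm(a)} The inclusion $H\subset\cG$ extends to an $H$-linear map
$\sm:\hH^\fin\to\cG$ that commutes with shifts and satisfies
$\sm(a)=O(x^{v(a)})$ for all $a\neq0$.

{\rm(b)} The induced map $\sm:\cW\to\cG^\fin$ is bijective. Its image contains
the germ of every $q$-holonomic function.
\end{theorem}

\subsection{Examples}\label{sub.ex}

Let $P$ be quadratic with integer coefficients, and let $u$ be a generalized
power sum. The $q$-holonomic function $1+q^{P(n)}$ has degree $0$ exactly on
$\{P\ge0\}$. The $q$-holonomic function $u(n)+q$ has degree $1$ exactly on
$\{u=0\}$. Together with Theorem \ref{thm.main}, this shows that $\cB$ is
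precisely the Boolean algebra generated by the level sets of degrees of
$q$-holonomic functions. This is the sense in which $\cB$ is the smallest
possible.

For instance, $n_1^2-2n_2^2-1+q$ has degree $1$ on the solutions of Pell's
equation and degree $0$ elsewhere. The solution set is infinite and has no three
collinear points. So this degree is not a quasi-polynomial on the members of any
finite partition into rational polyhedra.

Divergence is the other new feature. Reversing both summations gives
$$
\sum_{i=0}^{n_1}\sum_{j=0}^{n_2}q^{-ij}
=q^{-n_1n_2}\sum_{i=0}^{n_1}\sum_{j=0}^{n_2}q^{-ij}q^{jn_1+in_2}.
$$
The corresponding series over all $i,j\ge0$ converges at no lattice point.

\subsection{Plan of the paper}

In Section \ref{sec.line} we prove Theorem \ref{thm.line}. The model is Adams's
result that a solution of extremal slope converges \cite{Ad}. The main point is
to find a direction in which it applies.

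In Section \ref{sec.wkb} we prove Theorem \ref{thm.wkb}, which is an analogue of
the sectorial existence theorems for differential equations \cite{Maj}. We
adjoin one primitive at a time, as one does for Hardy fields \cite{Ro}.

Section \ref{sec.main} deduces Theorem \ref{thm.main} by compactness. It
separates coefficients from exponents, in the spirit of Ax--Kochen--Ershov
theory \cite{BD}.

Section \ref{sec.ms} proves Theorem \ref{thm.ms} by a descent on the Euclidean
norm, an idea of Bieri and Strebel \cite{BS}. The property obtained there is a
version, for WKB expansions, of the quasi-unipotence condition of
\cite[Def.~2.1]{GRW}. Section \ref{sec.jones} treats knots.

\section{Proof of Theorem \ref{thm.line}}\label{sec.line}

Let $V\neq0$ be a module over $H$, of dimension $d$. We use induction on $r$.
The case $r=0$ is trivial.

\subsection{The dominant variables}

By compactness of the sphere there is $\omega\in\BR^r\setminus\{0\}$ with
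$\ga(\omega)\ge0$ for all linear $\ga\succ0$. After a change of basis of
$\BZ^r$, we have $\omega=(\omega_1,\dots,\omega_p,0,\dots,0)$ with
$\omega_1,\dots,\omega_p$ independent over $\BQ$. Let $\Lin_1$ be the space of
linear forms in $n_1,\dots,n_p$. It is ordered by evaluation at $\omega$. Let
$\Aff'$ be the space of affine functions of the other variables, and put
$$
G=\BZ^p\times0,\qquad C=\bk[[\Aff']],\qquad F=C[[\Lin_1]].
$$
Collecting terms gives $C\subset H\subset F$. Give $F$ the absolute value
$|h|=\exp(-\ga(\omega))$, where $\ga$ is the least exponent of $h$, and let
$\mathcal O$ be its valuation ring. The group $G$ acts on $F$ by the $C$-linear
isometries $\s_ex^\ga=q^{\ga(e)}x^\ga$. Note that $|q|=1$.

\subsection{Irreducible formal modules}

\begin{lemma}\label{lem.pure}
Let $Y$ be a finite-dimensional $F$-vector space with an irreducible semilinear
action of $G$. There are a rational symmetric bilinear form $B$ on $G$ and a
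basis of $Y$ in which each $\s_e$, $e\in G$, has matrix $x^{B(e,\cdot)}U_e$ with
$U_e\in\GL(\mathcal O)$.
\end{lemma}

\begin{proof}
Fix $e\in G$ and $0\neq m\in Y$. For $\tau=x^{-\beta}\s_e$, consider the shortest
relation $\tau^lm=\sum_{i<l}a_i\tau^im$. Since $\tau$ is bijective, $a_0\ne0$.
As $\beta\in\Lin_1$ varies, $a_i$ changes by the factor $x^{-(l-i)\beta}$ and a
power of $q$. So we can choose $\beta$ with $\max|a_i|=1$.

The $a_i$ then lie in the ring $R$ of series supported in some positive monoid.
This is a complete Noetherian local ring, with maximal ideal $\fm$ and residue
field $C$, and $\s_e$ is an automorphism of it. The module
$X=\bigoplus_{i<l}R\,\tau^im$ is stable under $\tau$, and $\tau$ is not nilpotent
on $X/\fm X$. Apply Fitting's lemma to the $C$-linear map $\tau$ on each
$X/\fm^jX$, and pass to the limit. We get $X=X_0\oplus X_1$, where $\tau$ is
topologically nilpotent on $X_0$ and bijective on $X_1$.

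The set $Y_0=\{y\in Y:\tau^jy\to0\}$ is an $F$-subspace. It is $G$-stable,
because shifts commute with $\tau$ up to powers of $q$. It is proper, because
$\tau$ is not nilpotent on $X/\fm X$. Hence $Y_0=0$, and therefore $X_0=0$ and
$\tau X=X$. Moreover $\beta$ does not depend on $m$, since a vector with a larger
$\beta$ would lie in $Y_0$. Thus the $\tau^{\BZ}$-orbit of any vector spans a
finitely generated $\mathcal O$-module.

Let $\tau_i=x^{-\beta_i}\s_{e_i}$, $i\le p$, be the operators obtained in this
way. They satisfy
$$
\tau_i\tau_j=q^{\beta_i(e_j)-\beta_j(e_i)}\tau_j\tau_i .
$$
Start from the $\mathcal O$-span of a basis and saturate it under
$\tau_1^{\pm1},\dots,\tau_p^{\pm1}$ in turn. The result is finitely generated,
hence free, and each $\tau_i$ maps it onto itself. On its reduction the $\tau_i$
are invertible $C$-linear maps. Taking determinants gives
$\beta_i(e_j)=\beta_j(e_i)$. Put $B(e_i,\cdot)=\beta_i$.
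\end{proof}

\subsection{The choice of a direction}

Apply Lemma \ref{lem.pure} to a composition series of $F\otimes_HV$ under $G$.
We obtain a basis in which every $\s_e$, $e\in G$, is block upper triangular,
with diagonal blocks $x^{B_i(e,\cdot)}U_{i,e}$. Let $T\in\GL_d(F)$ express this
basis in terms of an $H$-basis of $V$.

Choose a nonzero positive monoid $\Pi\subset\Lin_1$. Let $R$ be its ring of
series, and let $z$ be the product of the monomials of its generators. We take
$\Pi$ so large that the $U_{i,e}^{\pm1}$ have entries in $R$, and that $T^{\pm1}$
and the matrices of the $\s_e$ have entries in $R[1/z]$. It suffices to arrange
this for $e=\pm e_1,\dots,\pm e_p$.

\begin{lemma}\label{lem.dir}
There is a primitive $e\in G$ such that $\ga(e)>0$ for all
$\ga\in\Pi\setminus\{0\}$, and $B(e,e)B(e,\omega)>0$ for every nonzero difference
$B=B_i-B_j$.
\end{lemma}

\begin{proof}
For such $B$ we have $B(\cdot,\omega)\ne0$, by the independence of the
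$\omega_i$. Pick $u\in\BR^p$ with all $B(u,\omega)\ne0$, and let
$y=\omega+\varepsilon u$. If $B(\omega,\omega)=0$, then
$$
B(y,y)B(y,\omega)=2\varepsilon^2B(u,\omega)^2+O(\varepsilon^3).
$$
Otherwise this product tends to $B(\omega,\omega)^2$. So $y$ satisfies all the
conditions for small $\varepsilon\neq0$. The conditions define an open cone,
which therefore contains a primitive lattice vector.
\end{proof}

Fix this $e$. Call $\ga\in\Lin_1$ {\em good} if $\ga(\omega)>0$ and $\ga(e)>0$.
Let $\fm_e\subset F$ be the set of series with good exponents. Then
$R_e=C\oplus\fm_e$ is a local ring containing $R$. Let $\beta$ be the least of
the forms $B_i(e,\cdot)$, and put $\tau=x^{-\beta}\s_e$. By Lemma \ref{lem.dir},
each $B_i(e,\cdot)-\beta$ is zero or good.

Multiply the $i$th block of the basis by $z^{Ni}$, with $N$ large, and change $T$
accordingly. This puts the off-diagonal blocks of $\tau$ in $\fm_e$. So the
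matrix $\widehat A$ of $\tau$ has entries in $R_e$. Its reduction modulo $\fm_e$
is block triangular with an invertible diagonal block, and is not nilpotent.

Now truncate $T$ to a matrix $T'$ whose entries are finite $C$-linear
combinations of monomials, and so lie in $H$. We can arrange that every exponent
of $T^{-1}(T'-T)$ is a fixed form plus a sum of as many generators of $\Pi$ as we
please. These exponents are then good, so $S=T^{-1}T'\equiv1\bmod\fm_e$. Thus
$T'$ defines an $H$-basis of $V$. In this basis the matrix
$A=S^{-1}\widehat A\,\s_e(S)$ of $\tau$ has entries in $H\cap R_e$, and its
reduction $\bar A$ is not nilpotent.

\subsection{A convergent eigenvector}

The field $C$ is algebraically closed. Among the nonzero eigenvalues of $\bar A$,
let $\kappa$ be one whose least exponent in $\Aff'$ is minimal. After a change of
basis in $\GL_d(C)$, the matrix $\kappa^{-1}\bar A$ is in Jordan form, with first
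column $y_0=(1,0,\dots,0)^T$.

Consider an exponent $\ell\in\Aff$ of an entry of $\kappa^{-1}A$. Either its
$\Lin_1$-component is good, or it comes from the Jordan form. In both cases
$\ell\succeq0$ and $\ell^\flat(e)\ge0$. Choose a positive monoid
$\Pi'\subset\Aff$ containing these exponents and a constant $1/D$, such that
$D\ell^\flat(e)\in\BZ$ on $\Pi'$. Let $I$ be the set of series supported in
$\{\ell\in\Pi':\ell^\flat(e)>0\}$. The $K$-linear map
$\Theta(y)=\kappa^{-1}A\,\s_e(y)$ satisfies
$$
\Theta y_0-y_0\in I^d,\qquad \Theta(I^d)\subset q^{1/D}I^d .
$$
So $\Theta^jy_0$ converges coefficientwise to a fixed point in
$y_0+I^d\subset H^d$. We have found $0\ne m\in V$ with $\s_em=\kappa x^\beta m$.

Next we show that $\kappa$ is a monomial of $\hH$ times an element of $K$. Let
$u\in\BZ^r$. The vectors $\s_u^jm$ are eigenvectors of $\s_e$, with eigenvalues
$\chi_j=\s_u^j(\kappa x^\beta)$. Apply $\s_e$ to a minimal linear relation among
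them. This gives $\chi_i/\chi_j=\s_e(h)/h$ for some $i\ne j$ and $h\in H^*$. The
left side lies in $C$, and the leading coefficient in $F$ of the right side is a
power of $q$. Hence $\s_u^{i-j}\kappa\in q^{\BQ}\kappa$. So all exponents of
$\kappa\in\hH$ take the same value at $u$. As $u$ is arbitrary, there is only one
exponent.

Thus $\s_em=c\,x^{\beta'}m$ with $c\in K^*$ and $\beta'\in\Lin$. Choose a
quadratic form $Q$ and $\lambda\in(K^*)^r$ such that $E=q^Q\lambda^n$ has
$\chi_E(e)=c\,x^{\beta'}$. Replace each $\s_u$ by $\chi_E(u)^{-1}\s_u$. The fixed
space $V^{\s_e}$ is now nonzero. Its dimension over $H^{\s_e}$ is at most $d$,
again by the argument with a minimal relation. But $H^{\s_e}$ is the field $H$ of
the lattice $\BZ^r/\BZ e$, with the induced order, and $V^{\s_e}$ is a module over
it. Induction provides a common eigenvector. Finally, multiplying it by a
suitable $x^\ga$ makes all $\delta(\lambda_i)$ zero. \qed

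\section{Proof of Theorem \ref{thm.wkb}}\label{sec.wkb}

\subsection{Superlevel sets of a quadratic polynomial}

A {\em polyhedron} is defined by finitely many strict or weak rational affine
inequalities.

\begin{lemma}\label{lem.path}
Let $P$ be a quadratic polynomial. Every closed polyhedron $U$ is a finite union
of polyhedra $U_j$ such that any two points $y,y'$ of the same $U_j$ are joined
by a path in $U$ on which $P\ge\min(P(y),P(y'))$.
\end{lemma}

\begin{proof}
We use induction on $\dim U$, and may assume that $P$ is not constant on $U$.
Choose a rational vector $e$ parallel to $U$ such that $\ell=\partial_eP$ is not
identically zero on $U$. Induction applies to $U\cap\{\ell=0\}$. Since we may
replace $e$ by $-e$, it remains to cover $U^+=U\cap\{\ell>0\}$. Let $\ell_j\ge0$
be the inequalities defining $U$, together with $\ell\ge0$.

Suppose that all $\ell_j^\flat(e)\ge0$. For $y\in U^+$ the ray $y+te$, $t\geq 0$,
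stays in $U^+$, and $P(y+te)\ge P(y)+t\ell(y)$. For large $t$, the polygonal path
through $y$, $y+te$, $y'+te$, $y'$ has the required property.

Otherwise the ray leaves $U\cap\{\ell\ge0\}$ at a point $\pi(y)$, and $P$ does not
decrease on the way there. The point $\pi(y)$ lies on a face $\ell_j=0$ with
$\ell_j^\flat(e)<0$, and this face has smaller dimension than $U$. The map $\pi$
is piecewise rational affine. Apply induction to these faces and pull back by
$\pi$.
\end{proof}

\subsection{Primitives of germs}

Put $\Delta_i=\s_{e_i}-1$. A {\em cocycle} is a tuple $(w_1,\dots,w_r)$ with
$\Delta_iw_j=\Delta_jw_i$. A {\em primitive} of it is an element $g$ with
$\Delta_ig=w_i$ for all $i$.

\begin{lemma}\label{lem.prim}
{\rm(a)} A cocycle in $\cG$ has a primitive in $\cG$, unique up to a constant in
$K$.

{\rm(b)} Let $g\in\cG$ and let $P$ be a quadratic polynomial. If
$\Delta_ig=O(q^{\min(P(n),P(n+e_i))})$ for all $i$, then $g-c=O(q^P)$ for some
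$c\in K$.
\end{lemma}

\begin{proof}
(a) Let $X$ be the union of the unit lattice cubes in a sector where the cocycle
identities hold. Then $(w_i)$ is a cellular $1$-cocycle on $X$ with values in
some $K_D$. The set $X$ contains a smaller sector, which is contractible. So the
cocycle is a coboundary on the union of the cubes in that sector. Uniqueness
follows because the smaller sector lies in one component of $X$.

(b) Choose a closed polyhedron $U$ that contains a sector, such that the
hypothesis holds within sup-distance $3$ of $U$. Finitely many affine functions
have constant signs on a suitable sector. So one of the $U_j$ of Lemma
\ref{lem.path} contains a sector $U'$. Join two lattice points $n,n'\in U'$ by a
path in $U$ on which $P\ge t:=\min(P(n),P(n'))$. The implied constants below do
not depend on $n,n'$.

Sample the path at distances less than $1$. Round each coordinate of a sample
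point $y$ up or down, so that the resulting lattice point $\hat y$ satisfies
$\nabla P(y)\cdot(\hat y-y)\ge0$. Since the Hessian of $P$ is constant,
$P(\hat y)\ge t-O(1)$. Consecutive rounded points are within sup-distance $2$.
Join them by unit steps, taking first the steps on which $\nabla P(\hat y)$ is
positive. The linear approximation of $P$ then rises and falls along these steps,
so it is least at an endpoint. Thus $P\ge t-O(1)$ along a lattice path from $n$
to $n'$. The ultrametric inequality gives
$$
\delta(g(n)-g(n'))\ge\min(P(n),P(n'))-O(1).
$$
If $P$ is bounded above on $U'\cap\BZ^r$, take $c=g(n')$ where $n'$ maximizes
$P$. Otherwise take $c=\lim g(n')$ along a sequence with $P(n')\to\infty$. The
limit exists because $K_D$ is complete.
\end{proof}

\subsection{Summation of formal series}

We prove part (a) of Theorem \ref{thm.wkb}. By Zorn's lemma there is a maximal
pair $(\cS,\sm)$, where $H\subset\cS\subset\hH^\fin$ is a shift-stable
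$H$-subspace and $\sm:\cS\to\cG$ has the stated properties. Suppose that
$\cS\ne\hH^\fin$. Apply Theorem \ref{thm.line} to a nonzero module in
$\hH^\fin/\cS$. We get $a\in\hH^\fin\setminus\cS$ and $E=q^Q\lambda^n\in\cE$ with
$$
w_i:=\chi_E(e_i)\s_{e_i}a-a\in\cS\qquad(1\le i\le r).
$$
The germs $E\,\sm(w_i)$ form a cocycle. Let $g$ be a primitive.

For $b\in\cS$ put $P_b=Q+v(a-b)$ and $g_b=g-E\,\sm(b)$. Then
$$
\Delta_ig_b=E\,\sm\big(\chi_E(e_i)\s_{e_i}(a-b)-(a-b)\big)
=O\big(q^{\min(P_b(n),P_b(n+e_i))}\big).
$$
Indeed, the argument of $\sm$ lies in $\cS$, and its least exponent is at least
the smaller of $v(a-b)$ and $v(a-b)+v(\chi_E(e_i))$. By Lemma \ref{lem.prim}(b),
$g_b-c_b=O(q^{P_b})$ for some $c_b\in K$.

We claim that one constant $c$ works for all $b$. If $P_b$ is bounded above on
the lattice points of some sector, then every constant works for $b$. Suppose
that this is the case for neither $b$ nor $b'$, and that $v(a-b)\preceq v(a-b')$.
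Then $g_b-g_{b'}=E\,\sm(b'-b)=O(q^{P_b})$. Hence $c_b-c_{b'}=O(q^{P_b})$, which
forces $c_b=c_{b'}$. This proves the claim.

Define $\sm(a)=(g-c)/E$. The resulting $H$-linear map on $\cS+Ha$ commutes with
shifts, and $\sm(a-b)=O(x^{v(a-b)})$ for all $b\in\cS$. This contradicts
maximality, and proves (a).

If $a\in\hH^\fin$ has lowest term $c\,x^\ga$, we may apply (a) to $a-c\,x^\ga$.
It follows that on some sector
\begin{equation}\label{eq.lead}
\delta(\sm(a)(n))=\ga(n)+\delta(c),\qquad \lt(\sm(a)(n))=\lt(c).
\end{equation}

\subsection{Existence and uniqueness of the expansion}

We prove part (b). We need three facts about
$\widehat\cW=\bigoplus_{E\in\cE}E\,\hH[n]$.

(i) {\em Shift-invariant elements lie in $K$.} Consider an invariant element of
one summand. If its lowest term is $E\,x^\ga\phi(n)$, then
$\chi_E(e)q^{\ga(e)}\phi(n+e)=\phi(n)$ for all $e$. This forces $E=1$, $\ga=0$ and
$\phi\in K$. After subtracting $\phi$, no lowest term is possible.

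(ii) {\em Every cocycle has a primitive.} Again we work in one summand. If
$Q\ne0$, then one of the maps $\s_{e_i}^{\pm1}$ raises all exponents by a fixed
positive form. So $\Delta_i$ is inverted by a geometric series, and
$\Delta_i^{-1}w_i$ is a primitive. If $Q=0$, we treat the coefficient in $K[n]$ of
each $x^\ga$ separately. There $\s_{e_i}$ acts as $\lambda_iq^{\ga(e_i)}$ times a
shift. If one of these scalars is not $1$, then $\Delta_i$ is invertible and
preserves the degree in $n$. Otherwise we use the fact that a polynomial cocycle
has a polynomial primitive.

(iii) {\em If all $\Delta_iw$ lie in $\cW$, then so does $w$.} Indeed, $w$ lies in
a finite-dimensional module. The coefficients in $\hH$ of the elements of this
module span a finite-dimensional $H$-space. This space is shift-stable, because
the coefficients of $\s_ew'$ and the shifts by $e$ of the coefficients of $w'$ are
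related by an invertible triangular matrix over $H$.

Clearly $\sm(\cW)\subset\cG^\fin$. If the kernel were nonzero, then by Theorem
\ref{thm.line} and (i) it would contain some $E\in\cE$, which is absurd. Suppose
that the cokernel is nonzero. Theorem \ref{thm.line} and division by $E$ give
$g\notin\sm(\cW)$ with $\Delta_ig=\sm(w_i)$ for some $w_i\in\cW$. By injectivity
$(w_i)$ is a cocycle. By (ii) and (iii) it has a primitive $w\in\cW$. Then
$g-\sm(w)$ is a constant, a contradiction.

Finally let $f$ be $q$-holonomic. The number of monomials in $M_1,\dots,M_r,L_i$
of degree at most $N$ grows like $N^{r+1}$. So for each $i$ a nonzero polynomial
in these operators kills $f$. Since $\bk(q)[M]$ embeds in the field $H$, the germ
of $f$ lies in $\cG^\fin$. \qed

\section{Proof of Theorem \ref{thm.main}}\label{sec.main}

\subsection{Reduction to an ultrafilter}

It suffices to show that every ultrafilter $\cU$ on $\BZ^r$ contains a member of
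$\cB$ on which $f$ has the asserted form. Finitely many such members must then
cover $\BZ^r$, since otherwise their complements would lie in a common
ultrafilter. We write {\em a.e.}\ for ``on a member of $\cU\cap\cB$''.

We use induction on $r$, the case $r=0$ being trivial. If $\cU$ contains the
lattice points of a rational affine hyperplane, we identify them with $\BZ^{r-1}$
and apply induction to the restriction of $f$.

Otherwise $\cU$ contains no set $\{|\ell|\le c\}$ with $\ell$ nonconstant, since
such a set lies in finitely many hyperplanes. Declare $\ell\succ0$ when $\ell>0$
a.e. This is an order as in Section \ref{sub.wkb}, and the lattice points of each
sector form a member of $\cU\cap\cB$. By Theorem \ref{thm.wkb}, $f$ is a.e.\ a
finite sum of terms $q^Qn^\alpha\lambda^n\sm(a)$.

Call two quadratic forms equivalent if their difference equals an affine function
$\ell$ a.e. Since $q^\ell\in H$ can be absorbed into $a$, we may write, a.e.,
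\begin{equation}\label{eq.blocks}
f=\sum_tq^{Q_t}f_t .
\end{equation}
Here the $Q_t$ are pairwise inequivalent. Each $f_t$ is a finite sum
$\sum_ju_j\,\sm(a_j)$, with $a_j\in\hH^\fin$ and $u_j$ of the form
$n^\alpha\lambda^n$.

\subsection{A single quadratic form}

\begin{lemma}\label{lem.block}
Either $f_t=0$ a.e., or a.e.\ its degree is an affine function and its leading
term is a generalized power sum.
\end{lemma}

\begin{proof}
Choose $D$ such that all the $\lambda$ have coordinates in $K_D$. Let $Y$ be the
$K_D$-span of the $u_j$. Let $R$ be the $\bk$-algebra of functions generated by
$n_1,\dots,n_r$ and the finitely many $\lt(\lambda)^n$. By the binomial series,
each $u\in Y$ is a Laurent series in $q^{1/D}$ with coefficients in $R$.

The ring $R$ is Noetherian. So if each coefficient of $u$ vanishes a.e., then $u$
itself vanishes a.e. Otherwise, let $d(u)\in\frac1D\BZ$ be the exponent of the
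first coefficient that does not vanish a.e. This defines an ultrametric norm on
the quotient of $Y$ by the functions that vanish a.e.

Since $K_D$ is complete and discretely valued, the unit ball of this norm is a
lattice. Let $u'_1,\dots,u'_m\in Y$ represent a basis of it, and let $c_i\in R$ be
the coefficient of $q^0$ in $u'_i$. Then $\delta(u'_i)=0$ a.e., and every
nontrivial $\bk$-linear combination of the $c_i$ is nonzero a.e.

We now have $f_t=\sum u'_i\,\sm(a'_i)$ a.e., with $a'_i\in\hH^\fin$. Discard the
terms with $a'_i=0$. If none remains, then $f_t=0$ a.e. By \eqref{eq.lead}, each
remaining $\sm(a'_i)$ has a.e.\ an affine degree $\ell_i$ and a constant leading
term $b_i\in\bk^*$. Let $\ell$ be the least $\ell_i$ for $\prec$. Then a.e.\
$\delta(f_t)\geq\ell$, and the coefficient of $q^{\ell(n)}$ is
$\sum_{\ell_i=\ell}b_ic_i(n)$, which is nonzero.
\end{proof}

By the lemma, the terms of \eqref{eq.blocks} that do not vanish a.e.\ have degrees
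$Q_t+\ell_t$ with $\ell_t$ affine. These are pairwise distinct a.e., because the
$Q_t$ are inequivalent. So one of them is a.e.\ strictly the smallest, and that
term gives the degree and the leading term of $f$. If there is no such term, then
$f=0$ a.e. This proves Theorem \ref{thm.main}. \qed

\subsection{Proof of Corollary \ref{cor.main}}

Finitely many generalized power sums define the pieces. Choose $D$ so that the
$D$th powers of the coordinates of their roots generate a torsion-free group. It
suffices to show that on a residue class modulo $D$, each of these sums $u$ is
identically zero or has $O(N^{r-1})$ zeros in $[-N,N]^r$.

We use Schmidt's theorem \cite{Sch}: if a nonzero generalized power sum in one
variable has no two roots whose ratio is a root of unity, then its number of
integer zeros is bounded in terms of its order. In coordinates $(n',n_r)$ on the
residue class, write $u=\sum u_{j,\alpha}(n')\,n_r^j\alpha^{n_r}$, and pick a
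nonzero $u_{j,\alpha}$. By induction it vanishes for $O(N^{r-2})$ values of $n'$
(for none, if $r=1$). Each of these values contributes $O(N)$ zeros of $u$. Every
other $n'$ contributes $O(1)$, by Schmidt's theorem. \qed

\section{Proof of Theorem \ref{thm.ms}}\label{sec.ms}

Let $f$ be given by \eqref{eq.ms}. We show that for every order $\prec$,
\begin{equation}\label{eq.qu}
\text{each $q^Q\lambda^n$ that occurs in $\sm^{-1}(f)$ has all $\lambda_i$ roots
of unity.}
\end{equation}
This property passes to linear combinations, and the restriction of a multisum to
a hyperplane is a multisum. So the proof of Theorem \ref{thm.main} then goes
through with quasi-polynomials in place of generalized power sums, both in $R$ and
in the definition of $\cB$. That is Theorem \ref{thm.ms}.

\subsection{Relations for the summand}

Let $t(n,k,m)$ be the summand of \eqref{eq.ms}, with $A_i$ replaced by $A_i+m_i$
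for $1\le i\le N$. Write the Laurent monomials in the operators $L,M$ of all the
variables $n,k,m$ as $X^\nu$, with $\nu\in\Lambda=\BZ^{2(r+r'+N)}$. Then
$X^wX^\nu=q^{\la w,\nu\ra}X^\nu X^w$ for a symplectic form on $\Lambda$. Call a
nonzero Laurent polynomial over $K$ {\em cyclotomic} if each of its roots in $K^*$
is a root of unity times a rational power of $q$.

\begin{lemma}\label{lem.rel}
Every nonzero $w_0\in\Lambda\otimes\BR$ lies in a rational subspace with the
following property. For each $w\in\Lambda$ in that subspace there is a cyclotomic
$b$ such that $b(X^w)t$ is a $K$-linear combination of functions $X^\nu t$ with
$\la w_0,\nu\ra>0$.
\end{lemma}

\begin{proof}
The functions $1$, $(q^d;q^d)_m^{-1}$ and $(q^d;q^d)_m$ of $m\in\BZ$ are killed,
respectively, by
$$
L-1,\qquad 1-M^d-L^{-1},\qquad (1-M^d)\big(1-(1-M^d)L^{-1}\big).
$$
For any nonzero linear weight on the exponents, the lowest part of each factor
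here is a monomial or a binomial, with coefficients $\pm1$.

The function $t$ arises from a product of such functions, one for each variable,
by a unimodular affine substitution and multiplication by $(-1)^{A_0}q^P$. These
operations conjugate monomials to monomials, up to signs and powers of $q$. So
$\Lambda$ is an orthogonal sum of rank two lattices $\Lambda_i$, and $t$ is killed
by one transformed operator with exponents in each $\Lambda_i$.

Let $w_i$ be the components of $w_0$, and use the weight $\la w_0,\cdot\ra$. For
each $i$ with $w_i\ne0$, multiply the $i$th operator on the left by a monomial so
that its lowest part has weight zero. If some lowest part is a monomial, we can
take $b=1$ and the whole space. Otherwise each lowest part is $b_i(X^{u_i})$, with
$b_i$ cyclotomic, $u_i\in\Lambda_i$ primitive and $w_i\in\BR u_i$.

In that case take the span of these $u_i$. The $X^{u_i}$ commute, and for $w$ in
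the span, $X^w$ is a Laurent monomial in them up to a power of $q$. Let $b$ be the
characteristic polynomial of $X^w$ on the finite-dimensional algebra
$K[X^{\pm u_i}]/(b_i(X^{u_i}))$. It is cyclotomic. Moreover $b(X^w)$ is a
combination of the $b_i(X^{u_i})$ with coefficients of weight zero.
\end{proof}

\subsection{Descent}

For $g$ in the $K$-span of the $X^\nu t$, put $\Sigma(g)(n)=\sum_kg(n,k,0)$. This
is a $K$-linear combination of multisums. Fix $E=q^Q\lambda^n$, and let
$\psi_\ga(g)\in K[n]$ be the coefficient of $E\,x^\ga$ in $\sm^{-1}\Sigma(g)$.

Choose $D$ such that the operators $q^{Q(n)-Q(n+a)}L^a$, $a\in D\BZ^r$, are
monomials with integer exponents. Let $\Lambda_0\subset\Lambda$ be generated by
their exponents and by those of the $L_{k_j}$ and the $M_{m_i}$. It is isotropic,
of half the rank of $\Lambda$. The map $\Sigma$ commutes with the operators in
$n$, and is unchanged by $L_{k_j}$ and $M_{m_i}$. So if $w\in\Lambda_0$ shifts $n$
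by $a$, then
\begin{equation}\label{eq.psi}
\psi_\ga(X^wg)(n)=\lambda^aq^{\ga(a)+c(w)}\,\psi_\ga(g)(n+a),
\end{equation}
where $c(w)\in\BQ$ depends only on $w$.

Suppose that \eqref{eq.qu} fails for $E$, with $\psi_{\ga_0}(t)\ne0$. The group of
$a\in\BZ^r$ such that $\lambda^a$ is a root of unity has rank less than $r$.
Choose an integral linear form $\eta\succ0$ that vanishes on it, and put
$\ga_j=\ga_0-j\eta$. Then $\psi_{\ga_j}(x^{-j\eta}t)\ne0$ for all $j\geq 0$.

Fix an inner product on $\Lambda_0\otimes\BR$. Define
$\pi:\Lambda\to\Lambda_0\otimes\BR$ by $(w,\pi\nu)=\la w,\nu\ra$. Its image is
discrete, and its kernel contains $\Lambda_0$ with finite index. Choose $\nu_j$
with $\psi_{\ga_j}(X^{\nu_j}t)\ne0$ and $|\pi\nu_j|$ minimal.

By \eqref{eq.psi}, the vanishing of $\psi_{\ga_j}(X^\nu t)$ depends only on $j$
and on $\nu$ modulo $\Lambda_0$. For fixed $\nu$ it vanishes for large $j$, because
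supports are well-ordered. Hence $|\pi\nu_j|\to\infty$. Pass to a subsequence along
which $-\pi\nu_j/|\pi\nu_j|$ tends to a limit $w_0$.

The subspace of Lemma \ref{lem.rel} meets $\Lambda_0\otimes\BR$ in a rational
subspace containing $w_0$. Choose $w\in\Lambda_0$ in it with $(w,w_0)>0$. Multiply
the relation of the lemma by $X^{\nu_j}$. We see that
$$
b\big(q^{-\la w,\nu_j\ra}X^w\big)X^{\nu_j}t
$$
is a combination of functions $X^{\nu_j+\nu}t$, where $\nu$ runs over a fixed
finite set with $(w_0,\pi\nu)>0$. For large $j$ we have
$|\pi(\nu_j+\nu)|<|\pi\nu_j|$, so $\psi_{\ga_j}$ kills all these functions. Now
apply \eqref{eq.psi} and look at the terms of top degree in $n$. We find that
$$
\xi_j=\lambda^a\,q^{\ga_0(a)-j\eta(a)+c(w)-\la w,\nu_j\ra}
$$
is a root of $b$. Since $b$ is cyclotomic and $\delta(\lambda^a)=0$, the element
$\lambda^a$ is a root of unity. Therefore $\eta(a)=0$. But
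$-\la w,\nu_j\ra\to\infty$, so $b$ has infinitely many roots. This contradiction
proves \eqref{eq.qu}. \qed

\section{Proof of Theorem \ref{thm.jones}}\label{sec.jones}

\subsection{The colored Jones polynomial is a multisum}

Part (a) follows from Theorem \ref{thm.ms} and the next lemma. State sums of this
kind underlie \cite{GL1}. We give an argument that is uniform in $\fg$.

\begin{lemma}
For a knot, the function $\varpi\mapsto J_\varpi$, extended by zero to the weight
lattice, is a multisum in some root of $q$.
\end{lemma}

\begin{proof}
Call a summand of \eqref{eq.ms}, in a root of $q$, a {\em term}. Terms can impose
affine inequalities and equations, since $(q;q)_m(q;q)_m^{-1}$ is the indicator
function of $m\ge0$. A Gaussian binomial coefficient with an arbitrary integer
upper entry is a sum of two terms, according to the sign of that entry. We use
three standard formulas in the divided powers $E_i^{(a)},F_i^{(a)}$.

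(1) On vectors of weight $\mu$, Lusztig's symmetries $T_i^{\pm1}$ are sums over
$a,b,c\ge0$ of $F_i^{(a)}E_i^{(b)}F_i^{(c)}$, or of
$E_i^{(a)}F_i^{(b)}E_i^{(c)}$, with a coefficient that is a term in
$(\mu,a,b,c)$ \cite[5.2]{Lu}.

(2) The $R$-matrix and its inverse are products of a factor
$q^{\text{bilinear}}$ in the two weights and of one series
$\sum_{a\geq 0}c(a)\,T_wF_i^{(a)}T_w^{-1}\otimes T_wE_i^{(a)}T_w^{-1}$ for each
positive root. Here $T_w$ is a product of symmetries and $c(a)$ is a term
\cite[Ch.~8]{Ja}.

(3) $E_i^{(a)}$ commutes with $F_j^{(b)}$ for $i\ne j$. On vectors of weight $\mu$
we have \cite[3.1.9]{Lu}
$$
E_i^{(a)}F_i^{(b)}=\sum_{c=0}^{\min(a,b)}
\genfrac{[}{]}{0pt}{}{a-b+\mu(\alpha_i^\vee)}{c}_i\,F_i^{(b-c)}E_i^{(a-c)} .
$$

Cut the knot open to a $(1,1)$-tangle. Its operator on $V_\varpi$ is obtained by
multiplying along the strand the tensor factors of $R^{\pm1}$ at the crossings and
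grouplike elements at the extrema. This operator is the scalar $J_\varpi$, up to a
framing factor $q^{\text{quadratic}}$. Apply it to a highest weight vector
$v_\varpi$. By (1) and (2),
$$
J_\varpi v_\varpi=\sum_a c(\varpi,a)\,W(a)v_\varpi ,
$$
where $W(a)$ is a fixed word in divided powers whose exponents are the coordinates
of $a$. The coefficient $c(\varpi,a)$ is a term, because all intermediate weights
are linear in $(\varpi,a)$. We may bound each exponent by a linear function of
$\varpi$, since higher divided powers kill $V_\varpi$.

A fixed number of applications of (3) moves every $E$ to the right of every $F$.
The coefficient of $v_\varpi$ in the image of $v_\varpi$ under the resulting word
is $1$ if all its exponents vanish, and $0$ otherwise. This gives a multisum.
\end{proof}

\subsection{Stability along progressions}

Apply Theorem \ref{thm.wkb} and \eqref{eq.qu} to $f_n=J_{n\varpi}$, with $r=1$ and
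$n\succ0$. Choose $D$ divisible by the orders of the roots of unity that occur, and
such that the expansion involves only integer powers of $q^{n/D}$. On the
progression $n=Dm+n_0$ we have a finite sum $f_n=\sum_cq^{cn^2}\sm(A_c)$ with
$A_c\in\hH^\fin[n]$.

Since $f_n\ne0$, there is a least $c$ with $A_c\neq0$. The other summands are
$O(q^{cn^2+ln})$ for every $l$. The truncations of $A_c$ lie in $H[n]$. So Theorem
\ref{thm.wkb}(a) gives, for every $l$,
$$
f_{Dm+n_0}=q^{P(m)}\Big(\sum_{j=0}^l\phi_j(m,q)q^{jm}+O(q^{(l+1)m})\Big),
$$
where $P$ is quadratic, $\phi_j\in K[m]$ and $\phi_0\ne0$. After adding a constant
to $P$, the series $\phi_0$ starts with $q^0$. Then $P(m)$ is the degree for large
$m$.

Fix $i\in\BQ$. For large $m$, the coefficient of $q^i$ in $\phi_l$ equals that of
$q^{i+lm}$ in $q^{-P(m)}f_{Dm+n_0}-\sum_{j<l}\phi_jq^{jm}$. By induction on $l$, it
is zero for $i\notin\BZ$ and is an integer-valued polynomial in $m$ for $i\in\BZ$.
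So \eqref{eq.cs} holds with $\Phi_j=q^{-j}\phi_j$. This proves (b).

\subsection{A torus knot that is not $c$-stable}

Let $6\mid n$. Put $\rho=(2,1,0,-1,-2)$ and
$\Delta(\mu)=\prod_{i<j}(1-q^{\mu_i-\mu_j+j-i})$. By the Rosso--Jones formula
\cite{RJ}, in the form of \cite[Sec.~2.1]{GV}, $J_{n\varpi}$ is a power of $q$
times
\begin{equation}\label{eq.rj}
\frac1{\Delta(n\varpi)}\sum_\mu m_\mu\,
q^{\frac23|\mu|^2+\frac13(\mu,\rho)}\Delta(\mu).
\end{equation}
Here $\mu$ runs over the partitions of $9n$ with at most five parts, $|\mu|$ is the
Euclidean norm, and $m_\mu$ is the coefficient of the Schur polynomial $s_\mu$ in
$s_{(2n,n)}(y_1^3,\dots,y_5^3)$.

Put $\beta=\mu+(4,3,2,1,0)$. By Littlewood's rule \cite[I.5, Ex.~24]{Mac},
$m_\mu=0$ unless $\beta$ is congruent modulo $3$ to a permutation of
$(4,3,2,1,0)$. In that case $\pm m_\mu$ is the multiplicity of $s_{(2n,n)}$ in
$s_{\mu^0}s_{\mu^1}s_{\mu^2}$, where $(\mu^0,\mu^1,\mu^2)$ is the $3$-quotient of
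$\mu$. The sign depends only on $\beta\bmod3$.

Write $\mu=(2n,2n,2n,\frac{3n}2,\frac{3n}2)+\nu$ and
$h=\nu_1+\nu_2+\nu_3=-\nu_4-\nu_5$. If $m_\mu\ne0$, then
$$
2n\le\mu^0_1+\mu^1_1+\mu^2_1\le\tfrac13(\beta_1+\beta_2+\beta_3-9)=2n+\tfrac h3 .
$$
So $h\ge0$. The second inequality is an equality exactly when
$\beta_1,\beta_2,\beta_3$ are distinct modulo $3$. If this holds and $h=0$, then
$\mu^0+\mu^1+\mu^2=(2n,n)$, because each $\mu^i$ has at most two rows. The
multiplicity is then $1$. Thus for $h=0$, the number $m_\mu=m(\nu)\in\{0,\pm1\}$
does not depend on $n$, and $m(0)\ne0$.

Relative to $\nu=0$, the exponent in \eqref{eq.rj} is $\frac23nh+\epsilon(\nu)$,
where
$$
\epsilon(\nu)=\tfrac23|\nu|^2+\tfrac13\Big(\nu_1-\nu_3+\tfrac12(\nu_4-\nu_5)
+\tfrac52h\Big)\ge\tfrac23|\nu|^2 .
$$
So the terms with $h\ge1$ or $|\nu|^2\ge n$ are $O(q^{2n/3})$. In the other terms,
expand the six factors of $\Delta(\mu)$ with $i\le3<j$. Let $\Delta_0(\nu)$ be the
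product of the remaining four. When $h=0$ and $i\le3<j$, we have
$\nu_i-\nu_j\ge-\frac12|\nu|^2$, since both blocks of $\nu$ are integral with sum
zero. We obtain
$$
q^{-\delta(J_{n\varpi})}J_{n\varpi}=\phi_0(q)+q^{n/2}\phi_1(q)+O(q^{2n/3}),
$$
where $\phi_0,\phi_1\in\BZ[[q]]$ do not depend on $n$, and
$$
\phi_1=\frac{-1}{(1-q)^2(1-q^2)}\sum_{\nu}m(\nu)q^{\epsilon(\nu)}
\Delta_0(\nu)\sum_{i\le3<j}q^{\nu_i-\nu_j+j-i}.
$$
This sum is over all $\nu$ with $h=0$, $\nu_1\ge\nu_2\ge\nu_3$ and $\nu_4\ge\nu_5$.
The term of $\nu$ has degree at least $1+\frac16|\nu|^2$, and the term of $\nu=0$
has degree $1$. Hence $\phi_1\ne0$.

Suppose that \eqref{eq.cs} holds. Taking $l=0$ shows that $\Phi_0(n,q)=\phi_0(q)$
whenever $6\mid n$, since the coefficients of $\Phi_0$ are quasi-polynomials.
Taking $l=1$ then gives $q^{n/2}\phi_1=O(q^{2n/3})$, which is false. This proves
(c). \qed

\subsection{Future directions}

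Our proof gives no algorithm for the partition in Theorem \ref{thm.main}. We also
do not know whether polyhedra and congruences suffice for colored Jones
polynomials. In Theorem \ref{thm.jones}(b) the series $\Phi_j$ are polynomial in
$m$. For $\mathfrak{sl}_2$, a conjecture recorded in \cite{GL2} predicts that they
are constant in $m$. We have not proved this.

\end{document}
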